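\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Trisections and Kirby diagrams of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove a J{\o}rgensen--Thurston theorem for smooth $4$-manifolds. A family of closed $4$-manifolds has Kirby diagrams of bounded volume if and only if it is obtained from finitely many compact $4$-manifolds by Dehn filling with neighborhoods of tori and Klein bottles. A third equivalent condition is that its members have trisections obtained from finitely many drilled spines by $3$-dimensional Dehn filling. We deduce a Seiberg--Witten obstruction to bounded volume. As an application, we give exotic $K3$ surfaces whose trisection genera are bounded and whose volumes tend to infinity.
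\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Gay and Kirby \cite{GK} showed that every closed, oriented, smooth $4$-manifold has a trisection. It is therefore determined by three handlebodies with a common boundary, and the least possible genus of these handlebodies is its trisection genus. The manifolds of genus at most $2$ were listed by Meier and Zupan \cite{MZ}. Lambert-Cole and Meier \cite{LM} observed that if this genus were additive, it would be a homeomorphism invariant. Takahashi \cite{Tak} computed it for an infinite family of corks, and proposed an exotic pair with boundary as a test of homeomorphism invariance. Exotic copies of $S^2\times S^2$ have since been announced \cite{Pen}, and by \cite{MZ} they must have larger genus than $S^2\times S^2$.

These results concern small values of the genus. The following question, which can be asked for any measure of the complexity of a diagram, lies behind them.

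\begin{qst}\label{qst}
Which families of $4$-manifolds have diagrams of bounded complexity? Do the smooth structures on a fixed topological $4$-manifold form such a family?
\end{qst}

For the number of crossings, Martelli \cite{Mar} proved that bounded families are finite. His main step is that a fixed link, with all its integral framings, presents only finitely many closed $4$-manifolds. In dimension three, a much more flexible measure is hyperbolic volume. The theorem of J{\o}rgensen and Thurston says that a family of hyperbolic $3$-manifolds has bounded volume exactly when it comes from finitely many manifolds by Dehn filling. We prove that the same statement holds for all closed smooth $4$-manifolds, if volume is measured on their diagrams.

Let $X$ be a closed $4$-manifold. A \emph{Kirby link} of $X$ is the attaching link $L\subset\#^k(S^1\times S^2)$ of the $2$-handles in a handle decomposition. We define $\vol(X)$ to be the least volume of a hyperbolic link that contains a Kirby link of $X$ as a sublink. In particular, every hyperbolic Kirby diagram of $X$ has volume at least $\vol(X)$.

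A \emph{cusped} $4$-manifold is a compact $4$-manifold whose boundary components are given as torus bundles with monodromy $\pm\mathrm{id}$. A \emph{Dehn filling} of it is obtained by filling the fibers with solid tori. The pieces glued in are copies of $T^2\times D^2$ and disk bundles over the Klein bottle. Finally, a \emph{drilled spine} is what remains of the three handlebodies of a trisection after a link is removed from each. Precise definitions are in Section~\ref{sec:prel}.

\begin{thm}\label{main:JT}
For a set $\calX$ of closed, connected, oriented, smooth $4$-manifolds, the following conditions are equivalent.
\begin{enumerate}
\item The function $\vol$ is bounded on $\calX$.
\item There are finitely many drilled spines such that every $X\in\calX$ has a trisection that is a Dehn filling of one of them.
\item There are finitely many cusped $4$-manifolds such that every $X\in\calX$ is a Dehn filling of one of them.
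\end{enumerate}
\end{thm}

Thus surgery on fixed links of tori and Klein bottles is the only source of infinite families at bounded volume. The conclusion is up to diffeomorphism, with no hypothesis on the fundamental group or on gauge-theoretic invariants. It applies, for instance, to homotopy $4$-spheres. Condition (2) covers every family of trisection diagrams obtained from one diagram by applying to the curve systems products of a fixed list of Dehn twists with varying exponents.

The substance of the theorem is that (1) and (2) imply (3). This is not a formal consequence of the $3$-dimensional theorem. The fillings that occur in a Kirby diagram are all exceptional, and the $1$-, $3$- and $4$-handles change with the slopes. The closest earlier result is Martelli's theorem, where the link is fixed. Here the link, its exterior and its framings all vary.

Theorem~\ref{main:JT} makes volume accessible to gauge theory. For $a\in H_2(X;\ZZ)$, we write
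\[
\SW_X^a(x)=\sum_{\mathfrak s}\SW_X(\mathfrak s)\,x^{\langle c_1(\mathfrak s),a\rangle}\in\ZZ[x^{\pm1}],
\]
where the sum is over spin$^c$ structures.

\begin{thm}\label{main:SW}
For every $v>0$ there is a constant $C$ with the following property. Let $X$ be a closed $4$-manifold with $b_1=0$, $b_2^+\geq3$ and $\vol(X)\leq v$, and let $a\cdot a>0$. If $\SW_X^a\neq0$, then it has at most $C$ positive real roots.
\end{thm}

This answers the second part of Question~\ref{qst} for volume. Let $E(m)$ be the simply connected elliptic surface with Euler characteristic $12m$ and no multiple fibers, so that $E(2)$ is the $K3$ surface.

\begin{thm}\label{main:exotic}
Let $m\geq2$.
\begin{enumerate}
\item There are symplectic $4$-manifolds $X_1,X_2,\ldots$ homeomorphic to $E(m)$ such that their trisection genera are bounded and $\vol(X_n)\to\infty$.
\item There are also infinitely many smooth structures on $E(m)$ with bounded volume.
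\end{enumerate}
\end{thm}

By (2), volume is not finite-to-one on a homeomorphism type, so (1) cannot be obtained by counting. By (1) and Theorem~\ref{main:JT}, no finite set of cusped $4$-manifolds or drilled spines produces all exotic $K3$ surfaces.

We do not settle Question~\ref{qst} for trisection genus itself. Bounded volume implies bounded genus, and the converse fails. We do not know whether the genus can be unbounded on a homeomorphism type.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

All manifolds are smooth, compact and oriented. They are connected, except for boundaries and for the auxiliary manifolds of Sections~\ref{sec:round} and~\ref{sec:finite}. The letter $\nu$ denotes an open tubular neighborhood. A closed $3$-manifold is \emph{trivial} if each component is $\#^k(S^1\times S^2)$ for some $k\geq0$. By uniqueness of prime decompositions, surgery on a $2$-sphere in a trivial manifold gives a trivial manifold.

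Slopes on a torus are identified with $\QQ\cup\{\infty\}$ by choosing a basis, and $\Delta(p/q,p'/q')=|pq'-qp'|$ is their intersection number. A union of two solid tori with meridians $x,y$ is trivial if and only if $\Delta(x,y)\leq1$. A \emph{Farey path} is a sequence of slopes in which consecutive terms satisfy $\Delta\leq1$. We use two elementary properties of the Farey tessellation.
\begin{itemize}
\item[(F1)] If $x,y\neq\infty$ and $\Delta(x,y)\leq1$, then $|x-y|\leq1$.
\item[(F2)] If $\Delta(u,v)=1$, then a Farey path meeting both components of $\RR P^1-\{u,v\}$ contains $u$ or $v$. Any two irrational points are separated by such a pair.
\end{itemize}

\subsection{Kirby links and trisections}

\begin{thm}[Laudenbach--Po\'enaru \cite{LP}]\label{thm:LP}
Every self-diffeomorphism of $\#^k(S^1\times S^2)$ extends over the $1$-handlebody $\natural^k(S^1\times D^3)$.
\end{thm}

So a trivial boundary can be capped with $1$-handlebodies in only one way. A framed link $L$ in a connected trivial manifold $Y_0$ is a \emph{Kirby link} of $X$ if surgery on $L$ is trivial and $X$ is obtained by capping both ends of the trace of the surgery.

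A \emph{trisection} of $X$ is a decomposition into three $4$-dimensional $1$-handlebodies whose pairwise intersections are $3$-dimensional handlebodies $H_1,H_2,H_3$, and whose triple intersection is their common boundary $\Sigma$. The union $H_1\cup H_2\cup H_3$ is the \emph{spine}. We allow the three sectors to have different genera. A trisection of genus $g$ stabilizes to a balanced one of genus at most $3g$, so this convention does not affect our theorems.

\begin{defi}
A \emph{drilled spine} consists of a closed surface $\Sigma$ and $3$-manifolds $M_1,M_2,M_3$, where $\partial M_i$ is the union of $\Sigma$ and some tori. A trisection is a \emph{Dehn filling} of it if the spine is obtained by gluing solid tori to these tori.
\end{defi}

\begin{lem}[cf.\ {\cite[Lemma~14]{GK}}]\label{lem:tris}
Let $L\subset Y_0$ be a Kirby link of $X$. Let $Y_0=H_1\cup H_2$ be a Heegaard splitting in which $H_2$ is obtained from a closed neighborhood of $L$, or from a ball if $L=\emptyset$, by attaching $1$-handles. Let $H_3$ be the result of surgery on $L\subset H_2$. Then $H_1\cup H_2\cup H_3$ is the spine of a trisection of $X$.
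\end{lem}

\begin{proof}
The manifold $H_3$ is a union of solid tori and $1$-handles, so it is a handlebody. The sectors are the lower cap, the union of $H_2\times[0,1]$ with the $2$-handles, and the union of $H_1\times[0,1]$ with the upper cap. In the second sector each $2$-handle cancels a $1$-handle.
\end{proof}

\subsection{Volume and Dehn filling}

We call a compact $3$-manifold \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. In dimension three, a Dehn filling may leave some boundary tori unfilled.

\begin{thm}\label{thm:3d}
The following statements hold.
\begin{enumerate}
\item \textup{(J{\o}rgensen--Thurston \cite[Chapter~5]{Thu}, \cite[Chapter~E]{BP})} For each $v$, the hyperbolic $3$-manifolds of volume at most $v$ are Dehn fillings of finitely many $3$-manifolds.
\item \textup{(Thurston \cite[Theorem~5.8.2]{Thu})} If finitely many slopes are excluded on each boundary torus of a hyperbolic $3$-manifold, all remaining Dehn fillings are hyperbolic.
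\item \textup{(Myers \cite{Mye})} Every $3$-manifold whose boundary is empty or consists of tori contains a knot with hyperbolic exterior.
\end{enumerate}
\end{thm}

Thus $\vol(X)$ is finite, and $\vol(X)\leq v$ means that the exterior of some Kirby link of $X$ is a Dehn filling of a hyperbolic manifold of volume at most $v$. Measuring a $3$-manifold in this way gives the topological volume of \cite{KRSTT}.

\begin{defi}
A \emph{cusp} of a $4$-manifold $N$ is a boundary component together with an identification with the mapping torus of $\pm\mathrm{id}\colon T^2\to T^2$. Given a slope on $T^2$, identify $T^2$ linearly with $\partial(S^1\times D^2)$ so that this slope is the meridian. The monodromy extends as the identity or as $(z,w)\mapsto(\bar z,\bar w)$. A \emph{Dehn filling} of $N$ is obtained by gluing the mapping torus of such an extension to each cusp. We call $N$ \emph{cusped} if all its boundary components are cusps. The boundary may be empty.
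\end{defi}

Let $G$ be a torus in a closed $3$-manifold $Y$. Write a neighborhood of $G$ as $S^1\times A$, where $A$ is an annulus. The product $\tau$ of $\mathrm{id}_{S^1}$ and a Dehn twist of $A$ is called a \emph{twist along $G$}. The next lemma is well known; compare \cite{Gom}.

\begin{lem}\label{lem:twist}
The mapping cylinders of the powers $\tau^k$ are, relative to their two ends, Dehn fillings of a single $4$-manifold with one cusp.
\end{lem}

\begin{proof}
The mapping cylinder of the $k$th power of a Dehn twist is obtained from $A\times[0,1]$ by $\pm1/k$ surgery on the core of $A\times\{1/2\}$. Take the product with $S^1$.
\end{proof}

\begin{rem}
Our slopes lie in a fixed fiber of the cusp, but arbitrary surgeries on a fixed link of square-zero tori also satisfy Theorem~\ref{main:JT}(3). Indeed, for a primitive vector $(p,q,r)\in\ZZ^3$ there are $k,l$ with $\gcd(p+kr,q+lr)=1$. Two further elementary operations make the last coordinate zero. Each of these four operations is a power of a twist along a fixed torus in $T^3$, so by Lemma~\ref{lem:twist} it costs one more cusp.
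\end{rem}

\section{Kirby links and trisections of Dehn fillings}\label{sec:upper}

In this section, we prove the easy implications of Theorem~\ref{main:JT}. We allow fibers of any genus, since this is needed in Section~\ref{sec:exotic}. Uniform bounds on handle numbers for certain families of fillings also appear in \cite[Section~6]{Hom}.

\begin{lem}\label{lem:upper}
Let $N$ be a $4$-manifold whose boundary components are given as surface bundles over $S^1$. Consider the closed manifolds $X$ obtained by extending these bundles to handlebody bundles. There are a $3$-manifold $M$ and a framed link $L\subset M$ such that, for every such $X$, the link $L$ becomes a Kirby link of $X$ when suitable handlebodies are glued to $\partial M$. The boundary of $M$ consists of two copies of each fiber. Moreover, the trisection genera of the manifolds $X$ are bounded.
\end{lem}

\begin{proof}
We may assume $\partial N\neq\emptyset$. Divide each base circle into a bottom arc, a top arc and two side arcs. Let $B_-$ and $B_+$ be the parts of $\partial N$ over the bottom and top arcs. Then $N$ is a connected cobordism from $B_-$ to $B_+$ that is a product on the sides. Both ends are non-empty, so it has a handle decomposition with handles of index $1$, $2$ and $3$ only, in this order. Let $M$ be the level above the $1$-handles, and let $L\subset M$ be the attaching link of the $2$-handles.

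Now glue in the handlebody bundles. The parts over the side arcs close up every level with handlebodies. The parts over the bottom arcs, together with the $1$-handles, form a connected $4$-dimensional $1$-handlebody. So do the parts over the top arcs together with the $3$-handles. Hence $L$ is a Kirby link of $X$.

Choose a Heegaard splitting of $M-\nu L$ that separates $\partial M$ from the tori around $L$. It gives $M=M_1\cup H_2$, where $H_2$ is as in Lemma~\ref{lem:tris} and $M_1$ is a collar of $\partial M$ with $1$-handles attached. Gluing handlebodies to $\partial M$ turns $M_1$ into a handlebody $H_1$. Lemma~\ref{lem:tris} now gives a trisection of $X$ in which $\Sigma$, $H_2$ and $H_3$ do not depend on $X$.
\end{proof}

\begin{proof}[Proof that (3) implies (1) and (2) in Theorem~\ref{main:JT}]
Apply Lemma~\ref{lem:upper} to a cusped manifold $N$. The exteriors of the resulting Kirby links are Dehn fillings of $M-\nu L$, so (1) follows from Theorem~\ref{thm:3d}(3). The resulting trisections are Dehn fillings of the drilled spine $(M_1,H_2,H_3)$, which gives (2).
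\end{proof}

\section{Round handles along tori}\label{sec:round}

In this section, we put Kirby links and trisections into a common form, using the round handles of Asimov \cite{Asi}. We then eliminate the hyperbolic part of the problem.

A \emph{torus system} $(Y,\calS)$ is a closed $3$-manifold $Y$ with a finite set $\calS$ of disjoint embedded tori. Its \emph{pieces} are the components of $Y-\nu\calS$. A \emph{labeling} $\sigma$ assigns a slope to each $T\in\calS$. Let $V_T$ be the solid torus with boundary $T$ and meridian $\sigma(T)$. Attach the round handles $V_T\times[-1,1]$ to $Y\times[0,1]$ along the neighborhoods $T\times[-1,1]\subset Y\times\{1\}$. The new boundary $Y(\sigma)$ is the disjoint union of the pieces, Dehn filled along the labels.

\begin{defi}
The labeling $\sigma$ is \emph{admissible} if $Y(\sigma)$ is trivial. In that case $W(\sigma)$ denotes the $4$-manifold with boundary $Y$ obtained by capping $Y(\sigma)$ with $1$-handlebodies.

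A sequence $(\sigma_j)$ of admissible labelings of one torus system is \emph{wild} if there is no $4$-manifold $N$, with boundary consisting of $Y$ and some cusps, such that $W(\sigma_j)$ is a Dehn filling of $N$ relative to $Y$ for infinitely many $j$.
\end{defi}

The main work of the paper is the following theorem, proved in Section~\ref{sec:finite}.

\begin{thm}\label{thm:tame}
There are no wild sequences.
\end{thm}

Subsequences of a wild sequence are wild, and we pass to them without changing notation. The next lemma lists the other changes we will make.

\begin{lem}\label{lem:moves}
The following moves take admissible labelings to admissible labelings, and wild sequences to wild sequences.
\begin{itemize}
\item[(M1)] Add to $\calS$ a torus $T$ lying in a piece, labeled by the slope of a compressing disk for $T$ in $Y(\sigma_j)$. Such a disk always exists, and $W(\sigma_j)$ is unchanged relative to $Y$.
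\item[(M2)] If $\sigma_j(T)$ is independent of $j$, cut $Y$ along $T$, fill both sides along this slope, and remove $T$ from $\calS$.
\item[(M3)] Surger $Y$ along a $2$-sphere lying in a piece, or discard a closed piece.
\item[(M4)] Replace $\sigma_j$ by $\tau^{k_j}\sigma_j$, where $k_j\in\ZZ$ and $\tau$ is a twist along a torus in $Y$ such that $\tau(T)=T$ for all $T\in\calS$.
\end{itemize}
\end{lem}

\begin{proof}
The fundamental groups of the components of $Y(\sigma_j)$ are free, so every torus in it is compressible. Let $c\subset T$ bound a compressing disk. The round handle consists of a $2$-handle along $c$ with the framing given by $T$, followed by a $3$-handle. The curve $c$ is a $0$-framed unknot, so the boundary is trivial after each of the two handles. The $3$-handle and the new caps form a union of $1$-handlebodies. By Theorem~\ref{thm:LP}, we may replace this union by a $3$-handle that cancels the $2$-handle, followed by the old caps. This proves the assertions about (M1).

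For each of the other moves, with result $\sigma_j'$, we have $W(\sigma_j)=C_j\cup W(\sigma_j')$, where the cobordisms $C_j$ are Dehn fillings of one manifold. For (M2), $C_j$ is given by a fixed round handle. For (M3), it is given by a fixed $3$-handle or a fixed cap, again by Theorem~\ref{thm:LP}. For (M4), it is a mapping cylinder as in Lemma~\ref{lem:twist}. Therefore, if $(\sigma_j')$ is not wild, neither is $(\sigma_j)$.
\end{proof}

By (M1), we may always add a parallel copy of a torus with the same label. Suppose that the label on a boundary component of a piece $M$ is constant. Add a parallel copy inside $M$ and apply (M2) to the copy. This replaces $M$ by its Dehn filling, creates one solid torus piece, and leaves all other pieces unchanged. We call this \emph{filling} the boundary component.

A \emph{pants piece} is a piece diffeomorphic to the product of a pair of pants and $S^1$. A torus system is \emph{elementary} if every piece is a solid torus, a copy of $T^2\times[0,1]$, or a pants piece.

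\begin{lem}\label{lem:elem}
If there is a wild sequence, then there is one on an elementary torus system.
\end{lem}

\begin{proof}
We first show that any piece $M$ can be replaced by Seifert pieces with non-empty boundary, without changing the other pieces. We use induction on the number $c$ of boundary components of $M$. If $c=0$, we discard $M$. If $c>0$, then by (M3) we may assume that $M$ is irreducible, since the pieces produced by (M3) have at most $c$ boundary components. We use a second induction on the number of JSJ pieces of $M$.

If the label on some boundary component is constant along a subsequence, we fill that component and reduce $c$. So we may assume that each boundary label eventually avoids any given finite set. We may also assume that $M$ is not Seifert fibered. Then $\partial M$ is incompressible, and each JSJ piece of $M$ is hyperbolic or Seifert fibered.

Fill each JSJ piece along those of its boundary tori that lie in $\partial M$. For large $j$, the hyperbolic pieces stay hyperbolic by Theorem~\ref{thm:3d}(2). The Seifert pieces stay Seifert fibered, because no label is a fiber slope. The union of the filled pieces is trivial, so it is not hyperbolic and has no incompressible torus. Hence some filled piece has compressible boundary, and it must be a Seifert fibered solid torus.

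The corresponding JSJ piece $S$ has exactly one boundary torus $T$ in the interior of $M$, and at least one in $\partial M$. Add $T$ by (M1). This divides $M$ into $S$ and an irreducible piece with at most $c$ boundary components and fewer JSJ pieces, completing both inductions.

Finally, we cut the Seifert pieces along vertical tori by (M1), until each base is a pair of pants, an annulus, a disk with at most one cone point, or a M\"obius band. A piece over a M\"obius band also fibers over a disk with two cone points, so it can be cut into a pants piece and two solid tori.
\end{proof}

\section{Finiteness up to Dehn filling}\label{sec:finite}

\subsection{Systems without pants pieces}

Without pants pieces, a labeling is a Farey path, as in the theory of torus actions \cite{OR}. The parity arguments in the next proof go back to Montesinos \cite{Mon} and Martelli \cite{Mar}.

\begin{lem}\label{lem:toric}
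An elementary torus system without pants pieces has no wild sequence.
\end{lem}

\begin{proof}
Passing to subsequences for one component at a time, we may assume that $Y$ is connected. The pieces are then arranged in a line or in a circle.

\emph{The linear case.} We show that $W(\sigma_j)$ is constant relative to $Y$ along a subsequence, by induction on the number $m$ of tori. For $m=0$ the manifold $Y$ is a single closed piece, and this is clear. Let $s_1,\ldots,s_m$ be the labels, and let $s_0,s_{m+1}$ be the meridians of the two solid torus pieces. They form a Farey path whose ends do not depend on $j$. If some label is constant along a subsequence, then (M2) gives two linear systems with fewer tori, and we are done.

Otherwise, choose coordinates with $s_0=\infty$. For large $j$ no label is $\infty$, and $s_1$ is an integer with $|s_1|\to\infty$. By (F1), $|s_m|\to\infty$, and so $s_{m+1}=\infty$. Hence $Y=S^1\times S^2$, and the tori are products of $S^1$ with circles of latitude. Let $\rho$ rotate $\{\theta\}\times S^2$ about the poles through the angle $\theta$. It preserves the tori and changes $s_1$ by $\pm1$. Since $\pi_1SO(3)=\ZZ/2$, the map $\rho^2$ is isotopic to the identity, and therefore
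\begin{equation}\label{eq:rho}
W(\rho^{2k}\sigma)\cong W(\sigma)\quad\text{relative to }Y.
\end{equation}
So we may assume $s_1\in\{0,1\}$, which is the previous case.

\emph{The circular case.} Now $Y$ is a torus bundle with monodromy $\psi$. Going around the circle repeatedly, we read a Farey path $(s_i)_{i\in\ZZ}$ with $s_{i+m}=\psi s_i$. Flowing once around the bundle is an isotopy of $Y$. So we may apply any power of $\psi$ to all labels without changing $W(\sigma)$.

Suppose that $\psi\neq\pm\mathrm{id}$. By (F2), there is a finite set of slopes that meets every such path:
\begin{itemize}
\item If $|\operatorname{tr}\psi|>2$, take a pair $u,v$ separating the two fixed points of $\psi$.
\item If $|\operatorname{tr}\psi|=2$, write $\psi(x)=x+t$ with $t\neq0$, and take $\{0,\infty\}$.
\item If $|\operatorname{tr}\psi|<2$, then in suitable coordinates $\psi$ permutes the components of the complement of $\{0,\infty\}$ or of $\{0,1,\infty\}$ and preserves none of them. Take that set.
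\end{itemize}
Hence we may assume that some label is constant, and (M2) reduces the problem to the linear case.

Suppose that $\psi=\pm\mathrm{id}$. By the inverse of (M1), we may assume that $m=1$ or that consecutive labels are distinct.

If $m=1$, we may take the cap to be $V_T\times[0,1]$. Then $W(\sigma_j)$ is a Dehn filling of $Y\times[0,1]$ along the cusp $Y\times\{1\}$.

If $m=2$, attach the round handle of one torus first. The new boundary is $S^1\times S^2$ and contains the other torus. By \eqref{eq:rho}, either label may be changed by the square of the Dehn twist along the other. Write $(s_1,s_2)=(A\infty,A0)$ with $A\in PSL_2(\ZZ)$. These changes multiply $A$ on the right by the two standard generators of the level $2$ congruence subgroup. That subgroup has finite index, so only finitely many manifolds $W(\sigma_j)$ occur.

If $m\geq3$, let $\sigma_j'$ be the restriction of $\sigma_j$ to the first and last tori. Since $\Delta(s_1,s_m)=1$, we have $Y(\sigma_j')=S^3\sqcup S^3$. The remaining tori are parallel Heegaard tori in one of these spheres, so they form a linear system that is independent of $j$ up to orientation-preserving diffeomorphism. Thus $W(\sigma_j)=W(\sigma_j')\#Q_j$, where $Q_j$ is the manifold of this linear system with a $4$-ball attached. Both summands are constant along a subsequence, by the cases already treated.
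\end{proof}

\subsection{Chains of pants pieces}

Suppose that Theorem~\ref{thm:tame} is false. Among all wild sequences on elementary torus systems, choose one with the least number $p$ of pants pieces. By Lemmas~\ref{lem:elem} and~\ref{lem:toric}, it exists and $p>0$.

On the boundary tori of a pants piece $P$ we use coordinates in which the fiber is $\infty$ and a fixed section has slope $0$. Filling one boundary torus along $\infty$ gives a connected sum of two solid tori. Filling it along an integer $n$ gives $T^2\times[0,1]$, and identifies the slopes on the other two tori by $x\mapsto-x-n$. In either case, filling and (M3) remove the pants piece. So minimality gives the following principle.
\begin{itemize}
\item[$(*)$] In a wild sequence on any elementary system with $p$ pants pieces, no label on the boundary of a pants piece equals a fixed element of $\ZZ\cup\{\infty\}$ for infinitely many $j$.
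\end{itemize}

A Seifert manifold over $S^2$ with three singular fibers is not trivial. Hence, after passing to a subsequence, each pants piece $P$ has a boundary torus $T_P$ whose labels $n_P^j$ are integers with $|n_P^j|\to\infty$. We choose one such torus and call it the \emph{stem} of $P$. The other two boundary tori are the \emph{sides} of $P$. By adding parallel tori, we arrange that pants pieces are adjacent only to copies of $T^2\times[0,1]$.

Cut $Y$ along the stems only, and call the components \emph{chains}. The pieces of a chain are arranged in a line or in a circle, and each pants piece is joined to its neighbors along its sides. Each end of a linear chain is either a solid torus or the outer side of a stem. We choose a direction on every chain.

For a given $j$, fill each pants piece $P$ along $n_P^j$. This lets us \emph{transport} slopes along a chain. Transport preserves $\Delta$, and depends on $j$ only where it crosses a pants piece. The labels along a chain, together with the meridians of any solid torus ends, become a Farey path after transport. We call it the \emph{path} of the chain. For a circular chain we pass to the infinite cyclic cover, so its path is bi-infinite and periodic under the monodromy. Let $\ell$ bound the lengths or periods of all the paths. It does not depend on $j$.

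\begin{lem}\label{lem:slide}
The following statements hold.
\begin{enumerate}
\item For large $j$, no slope on the path of a chain is transported to the fiber of a pants piece of that chain.
\item If slopes $s^j$ on the path have integral coordinates on a side of a pants piece of the chain, then these integers tend to infinity in absolute value.
\end{enumerate}
For a circular chain, both statements apply to all lifts of the pants pieces.
\end{lem}

\begin{proof}
Record a chain as a word, with a transported slope for each torus and a letter $P$ for each pants piece. By (M1), the replacements
\[
x\longleftrightarrow x\,x,\qquad
x\,y\,P\,y\longleftrightarrow x\,P\,y\longleftrightarrow x\,P\,x\,y
\]
do not change $W(\sigma_j)$. For example, in the filled piece $x\,P\,y$, a torus parallel to the left side bounds on its right a solid torus with meridian $y$. At a solid torus end, we may also add a torus labeled by the meridian.

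These moves give each pants piece equal labels on its two sides, and then move it one step along the path in either direction, provided that it does not overtake another pants piece. So we can gather all the pants pieces of a chain at one slope of the path, and then move them together to any other slope. In a circular chain they can go around as often as we wish. The labels of the stems do not change.

After superfluous repetitions are removed, the number of tori is bounded independently of $j$. The new system differs from the old one only in the numbers of parallel tori, so it is constant along a subsequence. If (1) or (2) failed, this would give a wild sequence violating $(*)$.
\end{proof}

Two consecutive pants pieces in a chain are \emph{aligned} if their fibers agree across the product pieces between them. This condition does not depend on $j$. A \emph{run} is a maximal sequence of consecutive aligned pants pieces. If the pants pieces are aligned all the way around a circular chain, we choose one of them as the first and regard them as a single run.

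For a run $R$ and a slope $s$, let $\inn_R(s)$ and $\out_R(s)$ be the coordinates of $s$ on the first and last sides of $R$. Transport through $R$ preserves the fiber, so
\begin{equation}\label{eq:run}
\out_R(s)=\pm\inn_R(s)+N_R^j
\end{equation}
for an integer $N_R^j$ and a sign independent of $j$.

\begin{lem}\label{lem:run}
For each run $R$, we have $|N_R^j|\to\infty$.
\end{lem}

\begin{proof}
Let $k$ be the number of pants pieces in $R$. For $k=1$ this follows from the choice of the stem. Suppose that $k\geq2$ and that $N_R^j$ is constant along a subsequence.

As in Lemma~\ref{lem:slide}, we may assume that the labels from the first side of $R$ to the last are transports of one slope. The tori strictly between these two sides can then be removed by the inverse of (M1). Indeed, after each removal the merged piece fills to $S^1\times S^2$, and the removed torus bounds there a solid torus whose meridian is its label. The run becomes a single piece, the product of $S^1$ and a planar surface with $k+2$ boundary components.

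Let $T$ be a vertical torus separating the $k$ stems from the first and last sides. Together with these two sides it bounds a pants piece $P_0$. The other part, filled along the integral labels of the stems, is a solid torus whose meridian $\mu_j$ is an integral slope on $T$. The transport \eqref{eq:run} is the one obtained by filling $P_0$ along $\mu_j$. It determines $\mu_j$, so $\mu_j$ is constant.

Add $T$ with the label $\mu_j$, and cut the part containing the stems into $k-1$ pants pieces by (M1). The new system has $p$ pants pieces and violates $(*)$ at $P_0$.
\end{proof}

We record three estimates. By \eqref{eq:run},
\begin{equation}\label{eq:a}
|\inn_R(s)|+|\out_R(s)|\geq|N_R^j|.
\end{equation}
Suppose that a run $R'$ follows $R$ and is not aligned with it. The change of coordinates between them is a fixed M\"obius transformation that moves $\infty$. So there is a constant $B$, independent of $j$ and $s$, such that
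\begin{equation}\label{eq:b}
\min\{|\out_R(s)|,|\inn_{R'}(s)|\}<B.
\end{equation}
This is an elementary case of Behrstock's inequality \cite{Beh}. Finally, let $s$ and $s'$ be at most $d$ steps apart on the path. By Lemma~\ref{lem:slide}(1) and (F1), for large $j$ we have
\begin{equation}\label{eq:c}
|\inn_R(s)-\inn_R(s')|=|\out_R(s)-\out_R(s')|\leq d.
\end{equation}

\begin{lem}\label{lem:circ}
No circular chain contains a pants piece.
\end{lem}

\begin{proof}
Suppose first that the pants pieces are aligned all the way around, and let $R$ be the run. The monodromy acts on the coordinate $\inn_R$ as a translation by $\pm N_R^j+c$, where $c$ is constant. It shifts the path by at most $\ell$ steps. So $N_R^j$ is bounded by \eqref{eq:c}, contrary to Lemma~\ref{lem:run}.

Otherwise, let $R_i$, $i\in\ZZ$, be the runs in the infinite cyclic cover, let $m\geq1$ be their period, and let $h_i$ be their fibers. The numbers $r_i=\out_{R_i}(h_{i+1})$ form a finite subset of $\QQ$ independent of $j$. Enlarge $B$ so that $B\geq|r_i|+2$ for all $i$. Fix a large $j$ such that $|N^j_{R_i}|>2B+2\ell$ for all $i$, and fix a slope $s$ on the path.

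Suppose that $|\out_{R_i}(s)|\geq B$ for some $i$. Repeated use of \eqref{eq:b} and \eqref{eq:a} gives
\[
|\out_{R_k}(s)|>B+2\ell\qquad\text{for all }k>i.
\]
By periodicity, $\out_{R_{k-2m}}(s)=\out_{R_k}(s')$, where $s'$ is two periods away from $s$ on the path. Taking $k=i-1+2m$ and using \eqref{eq:c}, we obtain $|\out_{R_{i-1}}(s)|\geq B$.

By \eqref{eq:a}, one of $|\inn_{R_0}(s)|$ and $|\out_{R_0}(s)|$ is at least $B$. We may choose $B$ to serve both directions of the chain, so we may assume that it is the second. Then $|\out_{R_i}(s)|\geq B$ for every $i\in\ZZ$. It follows that
\[
\Delta(s,h_{i+1})=\Delta(s,h_i)\,\Delta(h_i,h_{i+1})\,|\out_{R_i}(s)-r_i|\geq2\Delta(s,h_i)
\]
for every $i\in\ZZ$. This is impossible, since the numbers $\Delta(s,h_i)$ are positive integers by Lemma~\ref{lem:slide}(1).
\end{proof}

We call an end of a linear chain \emph{aligned} if it is the stem of a pants piece whose fiber agrees with the fiber of the nearest run of the chain.

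\begin{lem}\label{lem:lin}
A linear chain containing a pants piece has exactly one run, and both of its ends are aligned.
\end{lem}

\begin{proof}
Let $R_1,\ldots,R_m$ be the runs, and let $e$ and $e'$ be the first and last slopes of the path.

Suppose that the first end is not aligned. If it is a solid torus, then $\inn_{R_1}(e)$ is constant, and it is finite by Lemma~\ref{lem:slide}(1). If it is a stem $T_P$, then $e=n_P^j$ converges to the fiber of $P$, which differs from the fiber of $R_1$. In both cases $\inn_{R_1}(e)$ is bounded, so $|\out_{R_1}(e)|\to\infty$ by Lemma~\ref{lem:run}. If the first end is aligned, then $\out_{R_1}(e)$ is an integer, and $|\out_{R_1}(e)|\to\infty$ by Lemma~\ref{lem:slide}(2).

By \eqref{eq:b} and \eqref{eq:a}, it follows that $\inn_{R_i}(e)$ is bounded for $i\geq2$ and that $|\out_{R_i}(e)|\to\infty$ for all $i$. The same argument in the opposite direction shows that $|\inn_{R_i}(e')|\to\infty$ for all $i$. By \eqref{eq:c}, also $|\inn_{R_i}(e)|\to\infty$ for all $i$. Therefore $m=1$ and the first end is aligned. By symmetry, so is the last.
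\end{proof}

\subsection{Proof of the finiteness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We continue with the minimal wild sequence. By Lemmas~\ref{lem:circ} and~\ref{lem:lin}, every pants piece $P$ lies in a linear chain whose last end is the stem of a pants piece $f(P)$. The map $f$ has a periodic orbit $P_1,\ldots,P_r$, with indices taken mod $r$. These pieces lie in distinct chains, because their images under $f$ are distinct.

In $P_i$, take a vertical annulus from the stem to the side facing the last end of its chain. Continue it by vertical annuli through the remaining pieces of the chain, up to the stem of $P_{i+1}$. This is possible because all the fibers along the way agree. The annuli form an embedded torus or Klein bottle $K\subset Y$, which meets each torus of $\calS$ in at most one circle and meets $T_{P_1}$ in one fiber.

A neighborhood of $K$ is a bundle over $S^1$ with fiber the annulus $A=S^1\times[-1,1]$. Its monodromy is the identity or $(\theta,t)\mapsto(-\theta,-t)$. Each torus of $\calS$ that meets it does so in one fiber $A$.

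If $K$ is a torus, let $\tau$ be the twist along $K$ given by a Dehn twist of $A$. If $K$ is a Klein bottle, define $\tau$ on each fiber by $(\theta,t)\mapsto(\theta+2\pi u(t),t)$, where $u$ is an odd function equal to $0$ near $0$ and to $1$ near $1$. This commutes with the monodromy, and it is a twist along the torus $\{|t|=1/2\}$.

In both cases $\tau$ preserves each torus of $\calS$. It changes the label of $T_{P_1}$ by $\pm1$ in the first case and by $\pm2$ in the second. By (M4), we obtain a wild sequence on the same system in which this label is always $0$ or $1$. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:JT}]
It remains to show that each of (1) and (2) implies (3).

Fix a $4$-manifold $Z$ and a torus system $(\partial Z,\calS)$. We claim that the closed manifolds $Z\cup W(\sigma)$, for admissible $\sigma$, satisfy (3). There are countably many cusped $4$-manifolds $N_1,N_2,\ldots$. If the claim were false, we could choose $\sigma_j$ such that $Z\cup W(\sigma_j)$ is not a Dehn filling of any of $N_1,\ldots,N_j$. This sequence would be wild, contrary to Theorem~\ref{thm:tame}. So it suffices to obtain all members of $\calX$ from finitely many pairs $(Z,\calS)$.

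Assume (1). By Theorem~\ref{thm:3d}(1), each $X\in\calX$ has a Kirby link $L\subset Y_0$ whose exterior is a Dehn filling of a manifold $E$ from a finite list. Put $Z=E\times[0,1]$. For each torus $T\subset\partial E$, take two parallel tori in $T\times[0,1]\subset\partial Z$. If $T$ is filled, label both by the filling slope. If $T$ surrounds a component of $L$, label the lower one by the meridian and the upper one by the framing.

The piece between the two tori fills to $S^1\times S^2$ in the first case and to $S^3$ in the second. Its cap and the two round handles form $V_T\times[0,1]$ in the first case, and a $4$-ball in the second. This ball is the union of $\overline{\nu L_i}\times[0,1]$ and the $2$-handle on the component $L_i$. So $Z$ and these parts make up the trace of the surgery on $L$. The two remaining pieces fill to the two ends of the trace, which are trivial. Hence the labeling is admissible and $X=Z\cup W(\sigma)$.

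Assume (2), and let $(M_1,M_2,M_3)$ be one of the drilled spines. Form $Z$ by gluing each $M_i\times[-1,1]$ to $\Sigma\times D^2$ along the product of $\Sigma$ with one of three disjoint arcs in $\partial D^2$. Let $\calS$ consist of the tori $T\times\{0\}$, where $T$ is a component of $\partial M_i-\Sigma$, and label them by the filling slopes. Attaching the round handles turns $Z$ into a regular neighborhood of the spine of the trisection. Its complement in $X$ consists of three $1$-handlebodies. Hence again $X=Z\cup W(\sigma)$.
\end{proof}

\section{Exotic $4$-manifolds of large volume}\label{sec:exotic}

Let $F$ denote a regular fiber of an elliptic surface. We use the following known results. In (2) and (3), $X$ is closed with $b_1=0$ and $b_2^+\geq3$.

\begin{thm}\label{thm:known}
The following statements hold.
\begin{enumerate}
\item \textup{(\cite[Theorem~8.3.11]{GS})} Every orientation-preserving diffeomorphism of the boundary of $E(1)-\nu F$ extends over this manifold.
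\item \textup{(\cite[Theorem~2.4.8]{GS})} If $\SW_X(\mathfrak s)\neq0$ and $S\subset X$ is a closed surface of genus $g\geq1$ with $S\cdot S\geq0$, then $|\langle c_1(\mathfrak s),S\rangle|+S\cdot S\leq2g-2$.
\item \textup{(Taubes \cite[Theorem~1.1]{Tau})} Let $T\subset X$ be a torus of square zero, and let $a\cdot T=d\neq0$. Let $X^\sharp$ be a fiber sum of $X$ and $E(1)$ along $T$ and $F$. Let $a^\sharp\in H_2(X^\sharp)$ be obtained by gluing $a$ to $d$ times a section of $E(1)$. Then
\[
\SW_{X^\sharp}^{a^\sharp}(x)=\pm(x^d-x^{-d})\,\SW_X^a(x).
\]
\item \textup{(Fintushel--Stern \cite{FS})} For $m\geq2$ and a knot $K\subset S^3$, the knot surgery manifold
\[
E(m)_K=(E(m)-\nu F)\cup\bigl(S^1\times(S^3-\nu K)\bigr)
\]
is homeomorphic to $E(m)$, and it is symplectic if $K$ is fibered. If $a\cdot F=1$ and $\nabla_K$ is the Conway polynomial, then
\[
\SW_{E(m)_K}^a(x)=\pm(x-x^{-1})^{m-2}\,\nabla_K(x-x^{-1}).
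\]
\end{enumerate}
\end{thm}

Statement (3) is Taubes's product formula along $\partial\nu T$, applied to $X$ and to $X^\sharp$ and evaluated on $a$ and $a^\sharp$. His formula requires a cohomology class with non-zero restriction to this $3$-torus, and the duals of $a$ and $a^\sharp$ provide it. Note that $b_1(X^\sharp)=0$ and $b_2^+(X^\sharp)=b_2^+(X)+2$, so (3) can be iterated.

\begin{proof}[Proof of Theorem~\ref{main:SW}]
By Theorem~\ref{main:JT}, we may assume that $X$ is a Dehn filling of a fixed cusped manifold $N$. Let $T_1,\ldots,T_r$ be those core tori of the filling for which $d_i=a\cdot T_i\neq0$. Take the fiber sum with a copy of $E(1)$ along each of them. We obtain a manifold $X^\sharp$ and a class $a^\sharp$ such that
\begin{equation}\label{eq:sw}
\SW_{X^\sharp}^{a^\sharp}(x)=\pm\SW_X^a(x)\prod_{i=1}^r(x^{d_i}-x^{-d_i}).
\end{equation}
The manifold $X^\sharp$ is a Dehn filling of the union $N^\sharp$ of $N$ and $r$ copies of $E(1)-\nu F$. By Theorem~\ref{thm:known}(1), $N^\sharp$ depends only on which cusps were used, and not on their slopes. So there are finitely many possibilities for $N^\sharp$.

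The class $a^\sharp$ has intersection number zero with the remaining core tori, and the Klein bottle has no rational second cohomology. The exact sequence of the pair $(X^\sharp,N^\sharp)$ therefore shows that $a^\sharp$ comes from $H_2(N^\sharp;\QQ)$. This group contains a class of positive square. We can take $a$ if $r=0$. If $r>0$, we can take $a^\sharp+kF$ for a suitable $k$, where $F$ is a fiber in one of the added pieces.

It follows that $H_2(N^\sharp;\QQ)$ is spanned by finitely many closed embedded surfaces of positive genus and positive square. We choose them once for each $N^\sharp$. By Theorem~\ref{thm:known}(2), the restrictions to $H_2(N^\sharp;\QQ)$ of the classes $c_1(\mathfrak s)$ with $\SW_{X^\sharp}(\mathfrak s)\neq0$ lie in a finite set. Its size is bounded by a constant $C$ depending only on $N$.

Hence the Laurent polynomial \eqref{eq:sw} has at most $C$ terms. If $\SW_X^a\neq0$, then \eqref{eq:sw} is non-zero, and by Descartes' rule of signs it has fewer than $C$ positive roots. The same is then true of its factor $\SW_X^a$.
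\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:exotic}]
Let $L_k$ be the boundary of a linear plumbing of $k$ Hopf bands with alternating signs, the first one positive. The skein relation at the last band gives
\[
\nabla_{L_0}=1,\qquad\nabla_{L_1}=z,\qquad\nabla_{L_k}=\nabla_{L_{k-2}}+(-1)^{k-1}z\,\nabla_{L_{k-1}}.
\]
Thus $\nabla_{L_k}(z)=(-1)^{\lfloor k/2\rfloor}U_k(z/2)$, where $U_k$ is the Chebyshev polynomial of the second kind. It has $k$ distinct real roots. The link $K_n=L_{2n}$ is a fibered $2$-bridge knot, and we put $X_n=E(m)_{K_n}$.

Choose $a\in H_2(X_n)$ with $a\cdot F=1$, and add a multiple of $F$ so that $a\cdot a>0$. The map $x\mapsto x-x^{-1}$ is a bijection from $(0,\infty)$ to $\RR$. By Theorem~\ref{thm:known}(4), the polynomial $\SW_{X_n}^a$ is non-zero and has at least $2n$ positive roots. Theorem~\ref{main:SW} now shows that $\vol(X_n)\to\infty$.

A $2$-bridge knot has tunnel number one. So $S^3-\nu K_n$ is the union of a genus $2$ handlebody and the compression body $C_0$ obtained by adding one $1$-handle to a collar of the boundary torus. The manifold $(E(m)-\nu F)\cup(S^1\times C_0)$ does not depend on $n$, and $X_n$ is obtained from it by gluing in the product of $S^1$ and a handlebody. By Lemma~\ref{lem:upper}, the trisection genera of the $X_n$ are bounded. This proves (1).

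The exteriors of the twist knots $J$ are Dehn fillings of the Whitehead link exterior, with the same meridian and longitude. So the manifolds $E(m)_J$ are Dehn fillings of one cusped $4$-manifold, and their volumes are bounded by Theorem~\ref{main:JT}. The Conway polynomials of these knots are $1+kz^2$ with $k$ unbounded. By Theorem~\ref{thm:known}(4), the Seiberg--Witten invariants of the $E(m)_J$ take unbounded values, so infinitely many diffeomorphism types occur. This proves (2).
\end{proof}

\begin{rem}
Lemma~\ref{lem:upper} shows that an analogue of Theorem~\ref{main:JT} for trisection genus would have to allow fillings by handlebody bundles of higher genus. Our proof uses properties of slopes on a torus throughout, and we have not extended it to that setting.
\end{rem}

\end{document}
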